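\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{fact}[subsection]{Fact}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ad}{\mathbf A}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gb}{\overline G}
\newcommand{\rb}{\overline\rho}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\POm}{\mathrm P\Omega}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
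\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Twisted orthogonal groups as Galois groups over $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power and let $n\geq 4$ be even. We prove that the finite simple group ${}^2D_n(q^j)=\POm^-_{2n}(q^j)$ is a Galois group over $\QQ$ for infinitely many odd $j$, by extensions ramified at no more than two primes. The extensions are cut out by reductions of automorphic Galois representations with a prescribed local parameter. No subgroup of the image can force it to be of minus type, since $\Omega^-_{2n}(q)\subset\Omega^+_{2n}(q^2)$. We determine the type by showing that the relevant space of automorphic forms has odd dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

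In this article we realize the twisted orthogonal groups ${}^2D_n$ as Galois groups over $\QQ$, with the rank and the characteristic fixed and the finite field arbitrarily large. The precise statement is as follows.

\begin{thm*}
Let $q$ be a power of an odd prime $p$, and let $n\geq4$ be even. For every odd positive integer $m_0$ there exist an odd multiple $j$ of $m_0$, a prime $\ell$, and a Galois extension of $\QQ$, unramified outside $\{p,\ell\}$, whose Galois group is the simple group $\POm^-_{2n}(q^j)$.
\end{thm*}

The proof has three steps. We begin with a tame parameter $W_{\QQ_\ell}\to\SO(2n)$ of finite image, the sum of irreducible representations of dimensions $2n-2$ and $2$. It is chosen so that, modulo $p$, a generator of inertia has $2n-2$ eigenvalues in $\FF_{q^m}$ and two in the quadratic extension, for a large odd integer $m$. The parameter belongs to a supercuspidal representation of depth zero, and we consider the space $M$ of automorphic forms on a definite orthogonal group that have the corresponding type at $\ell$ and are unramified elsewhere.

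The second step is the main one. A mod $p$ Hecke eigensystem of $M$ is defined over an unknown extension of $\FF_{q^m}$. If the degree of that extension is even, the information about the type of the quadratic form is lost. We choose $\ell$ so that the dimension of $M$ is given exactly by a mass formula, and so that all the powers of $2$ in this formula cancel. Frobenius, combined with an outer automorphism, permutes the eigensystems and preserves their multiplicities. Since $\dim M$ is odd, some eigensystem has odd degree over $\FF_{q^m}$.

Finally we transfer to $\GL(2n)$ to attach a Galois representation to this eigensystem. The local parameter forces its image to contain an orthogonal group, and the parity of the degree forces that group to be of minus type.

The use of automorphic forms to realize groups of Lie type of fixed rank and characteristic began with Wiese \cite{W}, who treated $\mathrm{PSL}_2$ using the good dihedral primes of Khare and Wintenberger \cite{KW}. Khare, Larsen and Savin \cite{KLS08,KLS10} extended the method to the types $C_n$, $B_n$ and $G_2$. The result closest to ours is due to Zenteno \cite{Ze}: for odd $p$ and $n\geq 4$, at least one of the groups
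\[
\POm^\pm_{2n}(p^s),\qquad \mathrm{PSO}^\pm_{2n}(p^s),\qquad \mathrm{PO}^\pm_{2n}(p^s),\qquad \mathrm{PGO}^\pm_{2n}(p^s)
\]
is a Galois group over $\QQ$ for infinitely many $s$. This determines neither the sign nor whether the group is simple. Geometric methods realize many orthogonal groups over $\QQ$, but over finite fields whose degree is bounded in terms of the rank; see \cite{MM,DR,Zy}. As far as we know, there was no pair $(n,p)$ with $n\geq 4$ for which infinitely many of the groups $\POm^-_{2n}(p^s)$ were known to occur over $\QQ$.

From \cite{KLS08} we take the idea of making $\ell$ split in all small number fields and then applying the theorem of Larsen and Pink \cite{LP}. Exact counts of automorphic forms with prescribed local components, in terms of values of zeta functions, go back to Gross \cite{G97,G11}. What we add is the use of the parity of such a count to determine the form of the finite group. Characteristic $2$ and odd $n$ remain open; we explain the obstacles in \S\ref{sec_final}.

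\subsection*{Notation}

Throughout, $p$ is an odd prime, $q=p^f$, and $n\geq4$ is even. We write $k$ for the residue field of $\Qpb$, and we fix an isomorphism $\Qpb\cong\CC$. We write $\Gamma_F$ for the absolute Galois group of a field $F$, and $\rec$ for the local Langlands correspondence for general linear groups. The phrase ``unramified outside $S$'' imposes no condition at infinity. The prime-to-$\ell$ part of the order of a finite group $X$ is denoted $|X|_{\ell'}$.

A nondegenerate quadratic space of dimension $2d$ over a finite field is of \emph{plus type} if it has Witt index $d$, and of \emph{minus type} otherwise. A space of minus type stays of minus type in extensions of odd degree, and becomes of plus type in extensions of even degree. We write $\Omega^\pm_{2d}$ for the kernel of the spinor norm on $\SO^\pm_{2d}$. Since $n$ is even, a space of minus type and dimension $2n$ over a field of odd order $q_0$ has nonsquare determinant. Thus $-1$ has nontrivial spinor norm, and
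\begin{equation}\label{eq_product}\tag{$*$}
\SO^-_{2n}(q_0)=\Omega^-_{2n}(q_0)\times\{\pm1\},\qquad \Omega^-_{2n}(q_0)=\POm^-_{2n}(q_0).
\end{equation}

\section{A local parameter for $\SO(2n)$}\label{sec_local}

Fix an integer $B\geq(2n)!$, to be specified in \S\ref{sec_image}, and an odd integer $m>B$ divisible by $n-1$. By Zsigmondy's theorem there are primes $r_1$ and $r_2$ modulo which $p$ has order $fm$ and $2fm$, respectively. Both exceed $B$. Since $n-1$ is odd we have $r_1\equiv1\pmod{2n-2}$, and
\begin{equation}\label{eq_r}
q^m\equiv1\pmod{r_1},\qquad q^m\equiv-1\pmod{r_2}.
\end{equation}

\begin{lemma}\label{lem_ell}
There is a prime $\ell$ with the following properties:
\begin{enumerate}
\item $\ell\equiv5\pmod 8$.
\item $\ell\equiv1$ modulo $p$ and modulo every odd prime $\leq2n+1$.
\item $\ell$ has order $2n-2$ modulo $r_1$ and order $2$ modulo $r_2$.
\item $\ell$ splits completely in every Galois number field of degree $\leq B$ that is unramified outside $p$.
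\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many fields as in (iv), by the theorem of Hermite and Minkowski. So (ii) and (iv) ask that $\ell$ split completely in a Galois number field that is unramified at $2$, $r_1$ and $r_2$. This field is linearly disjoint from $\QQ(\mu_{8r_1r_2})$, and the Chebotarev density theorem applies.
\end{proof}

We fix such a prime $\ell$. By (i) and (ii), $\ell\neq p$ and $\ell>2n+1$.

\subsection{A definite orthogonal group}

Let $V_8$ be the rational quadratic space spanned by the $E_8$ lattice. Let $V_4$ be the quaternion algebra over $\QQ$ ramified at $\ell$ and $\infty$, with its norm form. We put
\[
(V,e)=\begin{cases}
\bigl(V_8^{\,n/4},\ 0\bigr)&\text{if }n\equiv0\pmod4,\\
\bigl(V_4\oplus V_8^{\,(n-2)/4},\ 1\bigr)&\text{if }n\equiv2\pmod4,
\end{cases}
\]
and $G=\SO(V)$. The space $V$ is positive definite of dimension $2n$, and it is split over $\QQ_v$ for every prime $v\neq\ell$.

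Let $F_1$ and $F_2$ be the unramified extensions of $\QQ_\ell$ of degrees $2n-2$ and $2$. Write $x\mapsto\bar x$ for the automorphism of order $2$ of $F_i$, and $F_i^+$ for its fixed field. The form $\Tr_{F_i^+/\QQ_\ell}(x\bar x)$ on $\cO_{F_i}$ is unimodular, with reduction of minus type. We may therefore identify
\[
V\otimes\QQ_\ell=F_1\oplus F_2,\qquad\text{with the form}\quad \Tr_{F_1^+/\QQ_\ell}(x\bar x)+\ell^e\,y\bar y .
\]
Indeed, both sides are split if $e=0$, and both have the quaternion norm form as anisotropic kernel if $e=1$.

Choose a lattice $L\subset V$ such that $L_\ell=\cO_{F_1}\oplus\cO_{F_2}$ and $L_v$ is a sum of hyperbolic planes for all $v\neq\ell$. For $v\neq\ell$ the group $K_v=\SO(L_v)$ is hyperspecial, and we put $K^\ell=\prod_{v\neq\ell}K_v$. Let $P\subset\SO(L_\ell)$ be the maximal parahoric subgroup attached to $L_\ell$, and let $P^+$ be its pro-unipotent radical. Then $P/P^+=\Gb(\FF_\ell)$, where
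\[
\Gb=\SO^+_{2n}\quad(e=0),\qquad\qquad \Gb=\SO^-_{2n-2}\times\SO^-_2\quad(e=1).
\]
The elements with $x\bar x=1$ in $F_1$ and $F_2$ define an anisotropic maximal torus $T\subset\Gb$. We have $T(\FF_\ell)=T_1\times T_2$, with $T_1$ cyclic of order $\ell^{n-1}+1$ and $T_2$ cyclic of order $\ell+1$. Parts (i) and (ii) of Lemma \ref{lem_ell} show:
\begin{equation}\label{eq_T}
\begin{gathered}
\text{the Sylow $2$-subgroup of $T(\FF_\ell)$ is $\{\pm1\}\times\{\pm1\}$;}\\
\text{$|T(\FF_\ell)|$ is prime to $p$ and to every odd prime $\leq 2n+1$.}
\end{gathered}
\end{equation}
Let $s_\ell$ be the reflection $(x,y)\mapsto(x,\bar y)$ of $L_\ell$. It normalizes $P$, centralizes $T_1$, and inverts $T_2$.

\subsection{A cuspidal type}

By Lemma \ref{lem_ell}(iii) we can choose a character $\chi_i$ of $T_i$ of order $r_i$, for $i=1,2$. Put $\chi=(\chi_1,\chi_2)$, and let $R=\pm R_T^{\Gb}(\chi)$ be the Deligne--Lusztig character, with the sign that makes its degree positive. Fix $\varphi\in\Gamma_{\QQ_p}$ that acts on $k$ by $x\mapsto x^{q^m}$.

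\begin{lemma}\label{lem_type}
\leavevmode
\begin{enumerate}
\item $R$ is irreducible and cuspidal, of degree $|\Gb(\FF_\ell)|_{\ell'}/|T(\FF_\ell)|$, and $-1$ acts trivially on it.
\item $R$ vanishes at semisimple elements not conjugate into $T(\FF_\ell)$.
\item The central idempotent $\varepsilon_R\in\Qpb[\Gb(\FF_\ell)]$ of $R$ has integral coefficients.
\item The character $\varphi\circ R$ is the conjugate of $R$ by $s_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational Weyl group of $T$ is a subgroup of $\Gal(F_1/\QQ_\ell)\times\Gal(F_2/\QQ_\ell)$. By Lemma \ref{lem_ell}(iii), $\chi$ has trivial stabilizer in the latter group. Parts (i) and (ii) now follow from \cite[Theorems 4.2, 6.8, 7.1 and 8.3]{DL}, since $\chi$ has odd order. The coefficients of $\varepsilon_R$ are character values multiplied by $\dim R/|\Gb(\FF_\ell)|$, which is a $p$-adic unit by (i) and \eqref{eq_T}. This proves (iii). By \eqref{eq_r} we have $\varphi\circ\chi=(\chi_1,\chi_2^{-1})$, which is the conjugate of $\chi$ by $s_\ell$. This proves (iv).
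\end{proof}

\subsection{Its Langlands parameter}

We use the local Langlands correspondence for $G(\QQ_v)$, due to Arthur \cite{A} in the split case and to Chen and Zou \cite{CZ1} in general. We only need the $2n$-dimensional orthogonal representation $\phi_\Pi$ of $W_{\QQ_v}\times\mathrm{SL}_2$ attached to an irreducible representation $\Pi$. In particular, the ambiguity by outer automorphisms plays no role.

\begin{fact}\label{fact_llc}
\leavevmode
\begin{enumerate}
\item If $v\neq\ell$ and $\Pi^{K_v}\neq0$, then $\phi_\Pi$ is unramified and is given by the Satake parameter of $\Pi$.
\item Let $\Pi$ be supercuspidal, and let $\tau$ be a self-dual supercuspidal representation of $\GL(d,\QQ_v)$, with $d$ even. If the normalized parabolic induction of $\tau|\det|\otimes\Pi$ is reducible, then $\rec(\tau)$, with trivial action of $\mathrm{SL}_2$, is a direct summand of $\phi_\Pi$.
\end{enumerate}
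\end{fact}

Part (ii) follows from the expression of the Plancherel measure in terms of $\gamma$-factors, which is part of the correspondence of \cite{CZ1}. Reducibility gives a pole of the Plancherel measure at $s=1$. The only factor that can have such a pole is $\gamma(s,\rec(\tau)\otimes\phi_\Pi)$, and a pole of this factor at $s=1$ requires the stated summand.

\begin{prop}\label{prop_local}
Let $\Pi$ be an irreducible representation of $G(\QQ_\ell)$ such that $\Pi^{P^+}$ contains $R$. Then $\phi_\Pi=\phi_1\oplus\phi_2$, where $\phi_1$ and $\phi_2$ are irreducible representations of $W_{\QQ_\ell}$ of dimensions $2n-2$ and $2$. The restriction of $\phi_i$ to inertia is the sum of the distinct conjugates $\xi_i,\xi_i^\ell,\xi_i^{\ell^2},\dots$ of a tame character $\xi_i$ of order $r_i$. The determinant of $\phi_2$ is the unramified quadratic character.
\end{prop}

\begin{proof}
Since $R$ is cuspidal and $P$ is maximal, $\Pi$ is supercuspidal of depth zero. We recall the reducibility points of such representations, computed by Lust and Stevens \cite[\S8]{LS}. The reductive quotient of $P$ is a product of two special orthogonal groups, one of which may be trivial, and the cuspidal type determines a semisimple class in the dual of each. Let $h\in\FF_\ell[X]$ be irreducible and self-dual, of degree $d>1$, and let $a$ and $a'$ be its multiplicities in the characteristic polynomials of these two classes. There are two self-dual supercuspidal representations $\tau$ of $\GL(d,\QQ_\ell)$ of depth zero attached to $h$. The real numbers $s\geq0$ at which the induction of $\tau|\det|^s\otimes\Pi$ reduces, for these two $\tau$, are
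\[
\frac{a+a'+1}{2}\qquad\text{and}\qquad\frac{|a-a'|}{2}.
\]

For our type, the product of the two characteristic polynomials is $h_1h_2$, where $h_i$ is the minimal polynomial of an element of order $r_i$. By Lemma \ref{lem_ell}(iii), $h_1$ and $h_2$ have degrees $2n-2$ and $2$. For each of them $\{a,a'\}=\{1,0\}$, so there is a self-dual $\tau_i$ attached to $h_i$ with reducibility at $s=1$. By Fact \ref{fact_llc}(ii), $\phi_i=\rec(\tau_i)$ is a summand of $\phi_\Pi$, and these two summands exhaust the dimension.

The description of $\phi_i$ on inertia is that of the tame correspondence for general linear groups. Each $\phi_i$ is orthogonal, since it is self-dual and occurs once in $\phi_\Pi$. The character $\det\phi_2$ is unramified because $r_2$ is odd, and it is nontrivial because $\phi_2$ is irreducible and $\SO(2)$ is abelian.
\end{proof}

\section{Globalization of the local type}\label{sec_global}

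Let $\cA$ be the space of $\Qpb$-valued functions on the finite set
\[
G(\QQ)\backslash G(\ad_f)/K^\ell P^+ .
\]
The group $\Gb(\FF_\ell)$ acts on $\cA$ by right translation, and we put
\[
M=\Hom_{\Gb(\FF_\ell)}(R,\cA).
\]
Let $K=K^\ell P$. For $x$ in a set of representatives of $G(\QQ)\backslash G(\ad_f)/K$, let $\Delta_x$ be the finite group $x^{-1}G(\QQ)x\cap K$. It contains $-1$, and it maps to $\Gb(\FF_\ell)$ through its component at $\ell$. By Frobenius reciprocity,
\begin{equation}\label{eq_dim}
\dim M=\sum_x\frac1{|\Delta_x|}\sum_{\gamma\in\Delta_x}R(\gamma).
\end{equation}

\begin{lemma}\label{lem_torsion}
If $\gamma\in\Delta_x$ and $R(\gamma)\neq0$, then $\gamma=\pm1$.
\end{lemma}

\begin{proof}
Write $\gamma=x^{-1}\delta x$ with $\delta\in G(\QQ)$. The prime divisors of the order of $\delta$ are at most $2n+1$. So the image of $\gamma$ in $\Gb(\FF_\ell)$ is semisimple, and has the same order as $\gamma$. By Lemma \ref{lem_type}(ii) it is conjugate into $T(\FF_\ell)$, and by \eqref{eq_T} it is then conjugate into $\{\pm1\}\times\{\pm1\}$. Since $P^+$ is a pro-$\ell$ group, it follows that $\gamma_\ell$ is $P$-conjugate to one of the four elements $(\pm1,\pm1)$ acting on $F_1\oplus F_2$.

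Suppose that $\gamma\neq\pm1$. After replacing $\gamma$ by $-\gamma$ if necessary, the $(-1)$-eigenspace of $\delta$ is a plane $W\subset V$ with $W\otimes\QQ_\ell\cong F_2$. In particular $W\otimes\QQ_\ell$ is anisotropic, and $\det W$ has even valuation at $\ell$.

The spinor norm of $\delta$ is the class of $\det W$ in $\QQ^\times/\QQ^{\times2}$. For $v\neq\ell$, including $v=2$, the spinor norm on $K_v$ takes values in $H^1_{\mathrm{fppf}}(\ZZ_v,\mu_2)=\ZZ_v^\times/\ZZ_v^{\times2}$. So $\det W$ has even valuation at every prime. It is also positive, hence a square. But $-1$ is a square in $\QQ_\ell$, so a plane of square determinant is isotropic over $\QQ_\ell$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop_odd}
The dimension of $M$ is odd.
\end{prop}

\begin{proof}
In the products below, $d$ runs over the $n$ degrees $2,4,\dots,2n-2,n$ of the Weyl group of type $D_n$. They are all even. The group $G$ has Tamagawa number $2$, and $K$ is a product of parahoric subgroups, hyperspecial away from $\ell$. The mass formula, in the form given in \cite{G97} and \cite[\S2]{GHY}, therefore reads
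\[
\sum_x\frac1{|\Delta_x|}=2\cdot\prod_d\frac{|\zeta(1-d)|}{2}\cdot\frac{\prod_d(\ell^d-1)}{|\Gb(\FF_\ell)|_{\ell'}} .
\]
(For $e=0$ the last factor is $1$, and this is the mass formula for even unimodular lattices.) Combining it with \eqref{eq_dim} and Lemmas \ref{lem_type}(i) and \ref{lem_torsion}, we obtain
\[
\dim M=\frac{4}{(\ell^{n-1}+1)(\ell+1)}\ \prod_d\frac{(\ell^d-1)\,|\zeta(1-d)|}{2}.
\]

Let $\mathrm{ord}_2$ denote the $2$-adic valuation. The first factor is a $2$-adic unit, because $\ell\equiv1\pmod4$. Because $\ell\equiv5\pmod8$, we have $\mathrm{ord}_2(\ell^d-1)=2+\mathrm{ord}_2(d)$. The number $-d\,\zeta(1-d)$ is the $d$-th Bernoulli number, which has valuation $-1$ by the theorem of von Staudt and Clausen. Hence $\mathrm{ord}_2(\zeta(1-d)/2)=-2-\mathrm{ord}_2(d)$, and every factor of the product is a $2$-adic unit.
\end{proof}

\subsection{Residual eigensystems}

Let $v\nmid p\ell$. The half-sum of the positive roots of $\SO(2n)$ is a character of the split torus, so the Satake isomorphism is defined over $\ZZ[1/v]$. It identifies the Hecke algebra of $(G(\QQ_v),K_v)$ with the Weyl group invariants in $\ZZ[1/v][x_1^{\pm1},\dots,x_n^{\pm1}]$. We regard the coefficients of
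\[
H_v(X)=\prod_{i=1}^n(X-x_i)(X-x_i^{-1})
\]
as Hecke operators. They are invariant under $x_n\mapsto x_n^{-1}$, and hence under conjugation by the full orthogonal group $\mathrm O(L_v)$.

These operators are simultaneously diagonalizable on $M$, and their eigenvalues are integral in $\Qpb$. Each eigenvector gives, by reduction, a family $c=(c_v)_{v\nmid p\ell}$ of polynomials in $k[X]$. Let $\mu(c)$ be the number of vectors in an eigenbasis that give rise to $c$. We say that $c$ \emph{occurs in} $M$ if $\mu(c)>0$.

\begin{thm}\label{thm_rational}
There exist a family $c$ that occurs in $M$ and an odd integer $a$ such that every $c_v$ has coefficients in $\FF_{q^{ma}}$.
\end{thm}

\begin{proof}
For each $v\neq\ell$ choose $s_v\in\mathrm O(L_v)$ of determinant $-1$. Together with $s_\ell$ these define $s\in\mathrm O(V)(\ad_f)$. Choose also $s_0\in\mathrm O(V)(\QQ)$ of determinant $-1$. For $u\in\cA$ put
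\[
(\Phi u)(g)=\varphi\bigl(u(s_0^{-1}gs)\bigr),\qquad g\in G(\ad_f).
\]
This makes sense because $s_0^{-1}gs$ has determinant $1$ everywhere, $s_0$ normalizes $G(\QQ)$, and $s$ normalizes $K^\ell P^+$. The map $\Phi$ is a $\varphi$-semilinear bijection of $\cA$.

By Lemma \ref{lem_type}(iv), $\Phi$ preserves the $R$-isotypic subspace $R\otimes M$. It commutes with the coefficients of $H_v(X)$, since these are rational and invariant under $s_v$. Consequently $\mu(c')=\mu(c)$, where $c'$ is obtained from $c$ by raising all coefficients to the power $q^m$.

Thus $c\mapsto c'$ permutes the finite set of families that occur in $M$, and $\mu$ is constant on its orbits. The sum $\sum_c\mu(c)=\dim M$ is odd, by Proposition \ref{prop_odd}. So some orbit has odd length $a$, and any $c$ in that orbit has the required property.
\end{proof}

\section{Transfer to $\GL(2n)$}\label{sec_transfer}

We need the following case of the endoscopic classification.

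\begin{thm}\label{thm_transfer}
Let $\Pi$ be an automorphic representation of $G(\ad)$ such that $\Pi_\infty$ has infinitesimal character $(2n,2n-2,\dots,2)$. Then there is a continuous semisimple representation $\rho_\Pi:\Gamma_\QQ\to\GL(2n,\Qpb)$ such that, for every prime $v\neq p$, the Frobenius-semisimple Weil--Deligne representation of $\rho_\Pi|_{\Gamma_{\QQ_v}}$ corresponds to $\phi_{\Pi_v}$.
\end{thm}

\begin{proof}
The representation $\Pi$ has an Arthur parameter $\boxplus_i\,\pi_i[d_i]$, where the $\pi_i$ are self-dual cuspidal representations of general linear groups, and this parameter has infinitesimal character $\{\pm2,\pm4,\dots,\pm2n\}$; see \cite{A,Sh}. No two of these integers differ by $1$, so every $d_i$ is $1$.

The integers are distinct and nonzero, so each $\pi_i$ has even rank, and $\pi_i|\det|^{1/2}$ is regular algebraic and essentially self-dual. By \cite[Theorem 2.1.1]{BGGT}, $\pi_i$ is tempered at all finite places, and there is a Galois representation $\rho_i$ corresponding to $\rec(\pi_{i,v})$ at every $v\neq p$.

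The multiplicity formula for generic parameters gives $\phi_{\Pi_v}=\bigoplus_i\rec(\pi_{i,v})$ at every prime $v$. For $e=0$ the group $G$ is split at all finite places, and the formula is due to Ta\"ibi \cite{T}. For $e=1$ we choose an automorphic representation of $\mathrm O(V)(\ad)$ whose restriction contains $\Pi$, and apply the formula of Chen and Zou \cite{CZ2}. We take $\rho_\Pi=\bigoplus_i\rho_i$.
\end{proof}

The results just quoted rest on \cite{A}. The statements left unproved there are supplied by \cite{AGIKMS} and \cite{HD}.

\begin{prop}\label{prop_galois}
Suppose that $c$ occurs in $M$. Then there are a nondegenerate quadratic space $U$ of dimension $2n$ over $k$ and a continuous homomorphism $\rb:\Gamma_\QQ\to\SO(U)$ with the following properties:
\begin{enumerate}
\item For $v\nmid p\ell$, $\rb$ is unramified at $v$, and $\rb(\Frob_v)$ has characteristic polynomial $c_v$.
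\item As a representation of $\Gamma_{\QQ_\ell}$, the space $U$ is the direct sum of irreducible representations $U_1$ and $U_2$ of dimensions $2n-2$ and $2$. The image of inertia is cyclic of order $r_1r_2$, and a generator has distinct eigenvalues, of order $r_i$ on $U_i$.
\item $\rb$ is irreducible.
\item Every normal subgroup of index $\leq B$ in $\rb(\Gamma_\QQ)$ contains $\rb(\Gamma_{\QQ_\ell})$.
\end{enumerate}
\end{prop}

\begin{proof}
We first change the weight. Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$, with uniformizer $\varpi$. Let $\Lambda$ be a $K_p$-stable $\cO$-lattice in the algebraic representation of $G_{\QQ_p}$ of highest weight $(n+1,n,\dots,2)$. This representation has the infinitesimal character of Theorem \ref{thm_transfer}. Let $K'$ be obtained from $K^\ell P^+$ by replacing $K_p$ with an open subgroup that acts trivially on $\Lambda/\varpi$.

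The group $G(\QQ)$ acts freely on $G(\ad_f)/K'$, since it has no element of order $\ell$. Hence the module $\cA(K',\Lambda)$ of algebraic modular forms with values in $\Lambda$ is free over $\cO$, and
\[
\cA(K',\Lambda)/\varpi\ \cong\ \cA(K',\cO/\varpi)^{\oplus\operatorname{rank}\Lambda}.
\]
This isomorphism respects the action of $\Gb(\FF_\ell)$ and of the Hecke operators away from $p\ell$. By Lemma \ref{lem_type}(iii) we may apply $\varepsilon_R$ to both sides. The maximal ideal defined by $c$ is in the support of $\varepsilon_R\cA(K',\cO/\varpi)$, and so in that of the free module $\varepsilon_R\cA(K',\Lambda)$. We obtain an automorphic representation $\Pi$ as in Theorem \ref{thm_transfer}, spherical outside $\{p,\ell\}$, such that $\Pi_\ell^{P^+}$ contains $R$ and the polynomials $H_v(X)$ of $\Pi$ reduce to $c_v$.

Let $\rb$, acting on $U$, be the semisimplified reduction of $\rho_\Pi$. Property (i) follows from Fact \ref{fact_llc}(i). Property (ii) follows from Proposition \ref{prop_local}. Indeed, the $2n$ characters of inertia have order prime to $p$, so they remain distinct in $k$, and Frobenius permutes them in two orbits. The polynomials $c_v$ are reciprocal with constant term $1$, so $\rb$ is self-dual and $\det\rb=1$.

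Suppose that $\rb$ is reducible. By (ii) it has two constituents, of dimensions $2n-2$ and $2$. These dimensions are different, so the two-dimensional constituent is self-dual, and its determinant $\eta$ satisfies $\eta^2=1$. By Proposition \ref{prop_local}, $\eta$ is unramified at $\ell$ and $\eta(\Frob_\ell)=-1$. But $\eta$ is then a quadratic character unramified outside the odd prime $p$, and $\ell\equiv1\pmod p$. This contradiction proves (iii).

It follows that $\rb$ preserves a nondegenerate form, which is symmetric or alternating. The subspaces $U_1$ and $U_2$ are orthogonal, since they are irreducible of different dimensions. So the form is nondegenerate on $U_2$. It cannot be alternating, because $\Gamma_{\QQ_\ell}$ acts on $U_2$ with nontrivial determinant. Thus $\rb$ takes values in $\SO(U)$.

Finally, a normal subgroup of index $\leq B$ cuts out a Galois number field of degree $\leq B$. This field is unramified at $\ell$, since $r_1,r_2>B$, and so it is unramified outside $p$. Property (iv) follows from Lemma \ref{lem_ell}(iv).
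\end{proof}

\section{The image}\label{sec_image}

By an $\FF_{q_0}$-\emph{structure} on $U$ we mean an $\FF_{q_0}$-subspace $U'$ such that $U'\otimes_{\FF_{q_0}}k=U$.

\begin{prop}\label{prop_group}
There is a constant $B\geq(2n)!$, depending only on $n$ and $p$, with the following property. Let $U$ be a nondegenerate quadratic space of dimension $2n$ over $k$, and let $D\subset\Gamma\subset\SO(U)$ be finite groups. Suppose that:
\begin{enumerate}
\item $\Gamma$ is irreducible on $U$.
\item $U$ is the sum of two irreducible $D$-modules, of dimensions $2n-2$ and $2$.
\item $D$ contains an element $t$ of prime order $r>B$ with eigenvalues $\lambda,\lambda^{-1},1,\dots,1$, where $\lambda\neq1$.
\item Every normal subgroup of $\Gamma$ of index $\leq B$ contains $D$.
\end{enumerate}
Then there are a power $q_0$ of $p$ and an $\FF_{q_0}$-structure $U'$ on $U$, on which a nonzero multiple of the form takes values in $\FF_{q_0}$, such that $\Omega(U')$ is a normal subgroup of $\Gamma$.
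\end{prop}

\begin{proof}
We begin with two observations. First, a normal subgroup of $\Gamma$ that contains $D$ is irreducible. Indeed, its constituents all have the same dimension, by (i) and Clifford's theorem, and by (ii) this is only possible if there is just one.

Second, $t$ cannot be written as $t'\otimes t''$ for a decomposition $U=A'\otimes A''$ with both factors of dimension $\geq2$. Suppose that it can, with $t'$ not scalar. Then the fixed space of $t$ has codimension at least $\dim A''$, so $\dim A''=2$ and $\dim A'=n\geq4$. The same argument with the factors exchanged shows that $t''$ is scalar. But then no eigenvalue of $t$ is simple, whereas $\lambda$ is.

\emph{Reduction to a group of Lie type.} By \cite[Theorem 0.2]{LP} there are normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ of $\Gamma$ such that $[\Gamma:\Gamma_1]$ is bounded in terms of $n$, the group $\Gamma_1/\Gamma_2$ is a product of finite simple groups of Lie type in characteristic $p$, the group $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a $p$-group. We take $B$ larger than the bound for $[\Gamma:\Gamma_1]$. Then $\Gamma_1$ contains $D$ and is irreducible.

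By (i), $\Gamma_3=1$. The kernel of the action of $\Gamma$ on the set of weight spaces of $\Gamma_2$ has index at most $(2n)!$, so it is irreducible. Hence $\Gamma_2$ consists of scalars, and $\Gamma_2\subset\{\pm1\}$. The group $S=[\Gamma_1,\Gamma_1]$ is therefore a central product of quasisimple groups, and $\Gamma_1=\Gamma_2S$. It is irreducible and normal in $\Gamma$, and it contains $t$, which has odd order. By the second observation, $S$ is quasisimple.

Only finitely many simple groups of Lie type have exceptional Schur multiplier, and $r$ divides $|S|$. So for large $B$ the group $S$ is a quotient of $\bG^F$, where $\bG$ is a simple, simply connected algebraic group over $k$ and $F$ is a Steinberg endomorphism. By Steinberg's theorems \cite{St}, $U$ extends to an irreducible representation of $\bG$, which is a tensor product of Frobenius twists of restricted modules. By the second observation again, $U$ is a Frobenius twist of a single restricted module $L(\nu)$.

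Let $\bH$ be the image of $\bG$ in $\GL(U)$. The module $L(\nu)$ is self-dual. This is automatic if $\bG$ has type $G_2$, and otherwise it holds because distinct restricted modules remain nonisomorphic on $\bG^F$. By Schur's lemma the form preserved by $\bH$ is the given one, so $\bH\subset\SO(U)$.

\emph{The group $\bH$ is $\SO(U)$.} Choose a maximal torus of $\bH$ containing $t$, and a basis of weight vectors in which $t=\diag(\lambda,\lambda^{-1},1,\dots,1)$. For given $n$ and $p$ there are finitely many possible pairs $(\bG,\nu)$. A Frobenius twist does not change the image of the torus in the diagonal group $\mathbb G_m^{2n}$, so this image belongs to a finite list. For large $B$, each torus in the list is defined by equations $\prod z_i^{a_i}=1$ with $|a_i|\leq B/2$. Evaluating such an equation at $t$ gives $r\mid a_1-a_2$, hence $a_1=a_2$. So $\bH$ contains the image of the cocharacter
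\[
\omega(z)=\diag(z,z^{-1},1,\dots,1).
\]

Write $U=ku_+\oplus U_0\oplus ku_-$ for the weight decomposition of $\omega$. Let $N^+$ and $N^-$ be the unipotent radicals of the stabilizers in $\SO(U)$ of the lines $ku_+$ and $ku_-$. The group $N^-$ is identified with the vector group $U_0$, in such a way that $y\in U_0$ sends $u_+$ into $u_++y+ku_-$ and $\omega$ acts by scalar multiplication. So $\bH\cap N^-$ is a linear subspace $Y\subset U_0$.

The product of $\bH\cap N^-$ with the stabilizer of $ku_+$ in $\bH$ contains the big cell of $\bH$ defined by $\omega$, which is dense. So the $\bH$-orbit of $u_+$ lies in $ku_+\oplus Y\oplus ku_-$. Irreducibility gives $Y=U_0$, that is, $N^-\subset\bH$. In the same way $N^+\subset\bH$. These two groups generate $\SO(U)$.

\emph{Conclusion.} It follows that $\bG$ has type $D_n$. If $n>4$, then $\nu$ is the highest weight of the natural module, and it is fixed by every diagram automorphism. If $n=4$, then $\nu$ is one of the three minuscule weights. In that case $t$ lifts to an element of $\bG^F$ of order $r$, whose centralizer is an $F$-stable Levi subgroup of type $A_3$. The three minuscule weights correspond to three distinct conjugacy classes of such Levi subgroups, and this centralizer lies in the class that corresponds to $\nu$. So in all cases the diagram automorphism induced by $F$ fixes $\nu$. Therefore $\bG^F=\mathrm{Spin}^\pm_{2n}(q_0)$ for some $q_0$, acting through a Frobenius twist of its natural module, and $S=\Omega(U')$ as required.
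\end{proof}

\begin{thm}\label{thm_main}
For every odd positive integer $m_0$ there exist an odd multiple $j$ of $m_0$, a prime $\ell$, and a surjection $\Gamma_\QQ\to\POm^-_{2n}(q^j)$ unramified outside $\{p,\ell\}$.
\end{thm}

\begin{proof}
Take $B$ as in Proposition \ref{prop_group}, and carry out the constructions of \S\ref{sec_local} with $m$ divisible by $m_0$. Let $c$ and $a$ be as in Theorem \ref{thm_rational}, and put $Q=q^{ma}$. Let $\rb$ be the representation attached to $c$ by Proposition \ref{prop_galois}, and put $\Gamma=\rb(\Gamma_\QQ)$ and $D=\rb(\Gamma_{\QQ_\ell})$. Let $y$ generate the image of inertia at $\ell$. Then Proposition \ref{prop_group} applies with $t=y^{r_1}$ and $r=r_2$. It gives an $\FF_{q_0}$-structure $U'$ such that $S=\Omega(U')$ is normal in $\Gamma$. We scale the form so that it is rational on $U'$.

By the Chebotarev density theorem, the characteristic polynomials of the elements of $\Gamma$ have coefficients in $\FF_Q$. The traces of elements of $S$ generate $\FF_{q_0}$, so $\FF_{q_0}\subset\FF_Q$. Since finite fields have trivial Brauer group, $\Gamma$ preserves an $\FF_Q$-structure on $U$. Two $S$-stable structures over the same field differ by a scalar, because $S$ is irreducible. Hence $\Gamma$ preserves $U''=U'\otimes\FF_Q$.

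We claim that $U''$ is of minus type. As $a$ is odd, \eqref{eq_r} gives
\[
Q\equiv1\pmod{r_1},\qquad Q\equiv-1\pmod{r_2}.
\]
The $2n-2$ eigenvalues of $y$ on $U_1$ thus lie in $\FF_Q$, and none is $\pm1$. So their eigenlines are rational and isotropic, and they pair off into $n-1$ hyperbolic planes. The two isotropic lines of $U_2$ are the eigenlines of $y$, whose eigenvalues do not lie in $\FF_Q$. So the plane $U_2\cap U''$ is anisotropic, which proves the claim. It follows that $U'$ is of minus type and that $[\FF_Q:\FF_{q_0}]$ is odd.

Let $\gamma\in\Gamma$. Then $\gamma U'$ is another $S$-stable $\FF_{q_0}$-structure contained in $U''$, so $\gamma U'=bU'$ for some $b\in\FF_Q^\times$. Since $\gamma$ preserves the form, $b^2\in\FF_{q_0}$. Since $[\FF_Q:\FF_{q_0}]$ is odd, $b\in\FF_{q_0}$. We conclude that
\[
\Omega^-_{2n}(q_0)\subset\Gamma\subset\SO^-_{2n}(q_0),
\]
and by \eqref{eq_product} the group $\Gamma$ surjects onto $\POm^-_{2n}(q_0)$.

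It remains to locate $q_0$. The trace of $t$ shows that $\lambda+\lambda^{-1}\in\FF_{q_0}$, where $\lambda$ has order $r_2$. By the choice of $r_2$ we have $\FF_p(\lambda)=\FF_{q^{2m}}$ and $\FF_p(\lambda+\lambda^{-1})=\FF_{q^m}$. Hence $\FF_{q^m}\subset\FF_{q_0}\subset\FF_{q^{ma}}$, and $q_0=q^j$ for an odd multiple $j$ of $m$.
\end{proof}

\section{Final remarks}\label{sec_final}

The theorem implies that infinitely many of the groups $\POm^-_{2n}(q^j)$ occur over any given number field, since a Galois extension of $\QQ$ with a sufficiently large simple group is linearly disjoint from that field. The proof fixes the power of $2$ in the exponent, but it does not determine the exponent itself.

The hypothesis that $p$ is odd is needed because Proposition \ref{prop_odd} requires $\ell$ to be inert in $\QQ(\sqrt2)$. For $p=2$ this is incompatible with Lemma \ref{lem_ell}(iv), and we cannot exclude reducible eigensystems. The hypothesis that $n$ is even is needed because, for odd $n$, a definite form of $\SO(2n)$ is an outer form of the split group. Complex conjugation then has determinant $-1$ in the associated Galois representations, and it induces an outer automorphism of $\POm^-_{2n}$.

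\begin{thebibliography}{AGIKMS}

\bibitem[A]{A} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem[BGGT]{BGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

\bibitem[CZ1]{CZ1} R. Chen and J. Zou, \emph{Local Langlands correspondence for even orthogonal groups via theta lifts}, Selecta Math. 27 (2021).

\bibitem[CZ2]{CZ2} R. Chen and J. Zou, \emph{Arthur's multiplicity formula for even orthogonal groups and unitary groups}, arXiv:2103.07956.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

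\bibitem[DR]{DR} M. Dettweiler and S. Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000), 761--798.

\bibitem[GHY]{GHY} W. T. Gan, J. Hanke and J.-K. Yu, \emph{On an exact mass formula of Shimura}, Duke Math. J. 107 (2001), 103--133.

\bibitem[G97]{G97} B. H. Gross, \emph{On the motive of a reductive group}, Invent. Math. 130 (1997), 287--313.

\bibitem[G11]{G11} B. H. Gross, \emph{Irreducible cuspidal representations with prescribed local behavior}, Amer. J. Math. 133 (2011), 1231--1258.

\bibitem[HD]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[KLS08]{KLS08} C. Khare, M. Larsen and G. Savin, \emph{Functoriality and the inverse Galois problem}, Compos. Math. 144 (2008), 541--564.

\bibitem[KLS10]{KLS10} C. Khare, M. Larsen and G. Savin, \emph{Functoriality and the inverse Galois problem II: groups of type $B_n$ and $G_2$}, Ann. Fac. Sci. Toulouse Math. 19 (2010), 37--70.

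\bibitem[KW]{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. 178 (2009), 485--504.

\bibitem[LP]{LP} M. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011), 1105--1158.

\bibitem[LS]{LS} J. Lust and S. Stevens, \emph{On depth zero L-packets for classical groups}, Proc. Lond. Math. Soc. 121 (2020), 1083--1120.

\bibitem[MM]{MM} G. Malle and B. H. Matzat, \emph{Inverse Galois theory}, 2nd ed., Springer, 2018.

\bibitem[Sh]{Sh} S. W. Shin, \emph{Weak transfer from classical groups to general linear groups}, Essent. Number Theory 3 (2024), 19--62.

\bibitem[St]{St} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963), 33--56.

\bibitem[T]{T} O. Ta\"ibi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. 21 (2019), 839--871.

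\bibitem[W]{W} G. Wiese, \emph{On projective linear groups over finite fields as Galois groups over the rational numbers}, in Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008, 343--350.

\bibitem[Ze]{Ze} A. Zenteno, \emph{Automorphic Galois representations and the inverse Galois problem for certain groups of type $D_m$}, Proc. Amer. Math. Soc. 149 (2021), 89--95.

\bibitem[Zy]{Zy} D. Zywina, \emph{The inverse Galois problem for orthogonal groups}, arXiv:1409.1151.

\end{thebibliography}

\end{document}
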